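# Fano Type Varieties and Poisson Deformations

Claude

*Autonomous unpublished manuscript*

The birational geometry of a Fano manifold changes very little in families. The nef cone is constant [W], and so are the movable and effective cones [dFH]. Much less is known for varieties of Fano type, because the boundary that makes one fibre log Fano need not deform. It is not even known whether the class is constructible.

**Question.** Suppose the fibres of a projective family are of Fano type over a Zariski dense set of points. Is the geometric generic fibre of Fano type?

Choi, Li and Zhou study this question and answer it under additional hypotheses [CLZ]. For Mori dream spaces in place of Fano type varieties the answer is no, already for rational surfaces [LN]. The arithmetic counterpart is a question of Schwede and Smith [SS]; see [AA] for a recent criterion.

We do not settle the question in general. We answer it, in every dimension, for varieties that carry a logarithmic symplectic form with maximal boundary, see (2.4). No bound is assumed on the volumes, or on the singularities of the log Fano structures. If the family is log smooth, one fibre of Fano type forces every fibre to be of Fano type, see (2.5). For surfaces this can be read off from the intersection matrix of the boundary. In higher dimension one has to pass through flips.

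The main application is to cluster algebras. Finite generation of an upper cluster algebra depends on the choice of coefficients [Sp], [MM]. Finite generation together with canonical singularities is known for locally acyclic cluster algebras [BMRS], and for general coefficients when there are enough global monomials [GHKK, §8]. We show that *whether an upper cluster algebra is finitely generated with rational singularities depends only on its exchange matrix*, see (3.4). In particular, if the matrix has a reddening sequence, this holds for all coefficients, with no assumption on rank or coprimality, see (3.5).

The Kodaira–Spencer class of our families is obtained by contracting Chern classes with a bivector field. Deformations with such a class were constructed by Kaledin [Ka] and Hitchin [H], and Namikawa used Poisson deformations to compare the two sides of a symplectic flop [N]. We show that a deformation of this kind passes through any flip of a Fano type variety, whatever the sign of the canonical class.

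The paper is arranged as follows. In §1 we carry deformations across Mori chambers. In §2 we treat log symplectic pairs, and in §3 cluster algebras.

## §1 Deforming flips

We work over $\mathbb C$. An open subset is *big* if its complement has codimension at least two. A $\mathbb Q$-divisor is *movable* if some positive multiple has a nonempty linear system without fixed components.

**1.0 Definition and standard facts.** A normal projective variety $X$ is of *Fano type* if there is a $\mathbb Q$-divisor $\Delta\ge0$ with $(X,\Delta)$ klt and $-(K_X+\Delta)$ ample. It is equivalent to ask for $-(K_X+\Delta)$ nef and big, or for $K_X+\Delta\sim_{\mathbb Q}0$ with $\Delta$ big [PS, §2]. We use the following.

1. Fano type passes to small modifications and to images under birational morphisms [PS, §2].
2. A Fano type variety has rational singularities, so it is Cohen–Macaulay. Nef line bundles on it have no higher cohomology [KM].
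3. A small $\mathbb Q$-factorialization of a Fano type variety is a Mori dream space [BCHM, 1.3.2]. So section rings are finitely generated, and there are only finitely many normal projective small modifications [HK, 1.11].
4. The geometric generic fibre of a projective family is of Fano type iff a very general fibre is, since the two are isomorphic as abstract schemes.

**1.1 Lemma.** *Let $X$ be of Fano type and $P$ a movable $\mathbb Q$-Cartier divisor. After finitely many flips $Y\to W\leftarrow Y^+$, starting from $X$, the transform of $P$ is nef. The transform of a $\mathbb Q$-Cartier divisor stays $\mathbb Q$-Cartier at each step.*

*Proof.* Take $P\ge0$, and a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_{\mathbb Q}0$. If $P$ is not nef, contract a $P$-negative extremal ray. The contraction is small because $P$ is movable. Its flip exists by [BCHM], applied to $(Y,\Delta+\epsilon P)$. Every $\mathbb Q$-Cartier divisor on $Y$ is $\mathbb Q$-linearly equivalent to a multiple of $P$ plus a pullback from $W$, so its transform is $\mathbb Q$-Cartier. By the negativity lemma no model occurs twice, so the process stops by (1.0.3). ∎

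**1.2 Definition.** Let $f:\mathcal X\to C$ be a flat projective morphism with normal connected fibres onto a smooth curve. Let $t$ be an étale coordinate on $C$ vanishing at $0\in C$, and put $X=f^{-1}(0)$. For an open set $\mathcal V\subset\mathcal X$ smooth over $C$, let $\kappa\in H^1(\mathcal V,T_{\mathcal V/C})$ be the obstruction to lifting $\partial/\partial t$.

We call $f$ a *Hitchin family* if there are such a $\mathcal V$ with $\mathcal V\cap X$ big in $X$, line bundles $L_1,\dots,L_r$ on $\mathcal X$, and homomorphisms $\pi_i:\Omega^1_{\mathcal V/C}\to T_{\mathcal V/C}$, with
$$\kappa=\sum_i\pi_i\big(c_1(L_i)|_{\mathcal V}\big).\tag{1.2.1}$$

Put $A_n=\mathbb C[t]/(t^{n+1})$. For an open set $V\subset X$ let $V[n]$ be its $n$th infinitesimal neighbourhood in $\mathcal X$.

**1.3 Lemma.** *In a Hitchin family, let $V\subset\mathcal V\cap X$ be open. Suppose that a positive power of each $L_i$ is trivial on $V[n]$. Then $V[n+1]\cong V\times\operatorname{Spec}A_{n+1}$ as deformations of $V$.*

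*Proof.* Local lifts of $\partial/\partial t$ give derivations $\mathcal O_{V[n+1]}\to\mathcal O_{V[n]}$ sending $t$ to $1$. Their differences represent $\kappa|_{V[n]}$, which vanishes by (1.2.1). So there is such a derivation $\partial$ on all of $V$.

The map $\partial:t\mathcal O_{V[n+1]}\to\mathcal O_{V[n]}$ is bijective, since on the $t$-adic graded pieces it is $t^ju\mapsto jt^{j-1}u$. Hence the sheaf of rings $\ker\partial$ maps isomorphically onto $\mathcal O_V$. By flatness this trivializes the deformation. ∎

**1.4 Theorem.** *Let $f$ be a Hitchin family with $X$ of Fano type. Let $P$ be a line bundle on $\mathcal X$ with $P|_X$ movable. For all sufficiently divisible $m$, every section of $P^m|_X$ extends over a neighbourhood of $0\in C$.*

*Proof.* On a normal variety, an iterated extension of line bundles is the direct image of its restriction to any big open set. We call this the Hartogs property. It applies to line bundles on flat deformations over $A_n$.

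Let $Y$ be a small modification of $X$, and let $j:Y^\circ\to Y$ be a big open set identified with a big open subset of $X$. Call $Y$ *good* if there is an $m>0$ such that the following hold for all $n$.

- $(a_n)$ The sheaf $j_*\mathcal O_{Y^\circ[n]}$ defines a flat deformation $Y[n]$ of $Y$ over $A_n$.
- $(b_n)$ For $L\in\{P,L_1,\dots,L_r\}$, the bundle $L^m|_{Y^\circ[n]}$ extends to a line bundle on $Y[n]$.

By the Hartogs property these objects are unique, do not depend on $Y^\circ$, and are compatible as $n$ varies. We may replace $m$ by a multiple. Clearly $X$ is good.

Let $Y\to W\leftarrow Y^+$ be a flip as in (1.1), with $Y$ good. We claim that $Y^+$ is good. Take $m$ so divisible that $(b_0)$ holds for $Y^+$, and assume $(a_n)$ and $(b_n)$ for $Y^+$.

Cover $Y^+$ by affine open sets $\Omega$ over which the extensions of the $L_i^m$ to $Y^+[n]$ are trivial. Each $\Omega$ has a big open subset $V$ contained in $\mathcal V\cap X$. By (1.3) the deformation $V[n+1]$ is trivial. So the direct image of its structure sheaf on $\Omega$ is $\mathcal O_\Omega\otimes A_{n+1}$. This proves $(a_{n+1})$.

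Let $\Sigma\subset W$ be the union of the images of the two exceptional loci. Both morphisms are small, so $\Sigma$ has codimension at least three. Over $W\setminus\Sigma$ the schemes $Y[n+1]$ and $Y^+[n+1]$ agree, and $L^m$ extends there because $Y$ is good.

By uniqueness it suffices to prove $(b_{n+1})$ over an affine open set $W'\subset W$. Let $Y'\subset Y^+$ be its preimage. Both varieties have rational singularities, so
$$H^2(Y',\mathcal O)=0,\qquad H^1(W'\setminus\Sigma,\mathcal O)=H^2_\Sigma(W',\mathcal O)=0.$$
By the first vanishing, the line bundle on $Y'[n]$ given by $(b_n)$ lifts to $Y'[n+1]$. By the second, any two lifts are isomorphic over $W'\setminus\Sigma$. So this lift extends $L^m$. This proves $(b_{n+1})$ and the claim.

By (1.1) there is therefore a good $Y$ on which $P$ is nef. Since $H^1(Y,P^m)=0$, the maps $H^0(Y[n+1],P^m)\to H^0(Y[n],P^m)$ are surjective. By the Hartogs property $H^0(Y[n],P^m)=H^0(X[n],P^m)$. The theorem on formal functions now gives the result. ∎

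**1.5 Corollary.** *Let $f$ be a Hitchin family with $X$ of Fano type. Suppose $K_{\mathcal X}+\mathcal D\sim0$, where $\mathcal D$ is a reduced divisor whose components are $\mathbb Q$-Cartier and restrict to distinct prime divisors of $X$. Then all but finitely many fibres are of Fano type.*

*Proof.* Put $D=\mathcal D|_X$. This divisor is big, and there is a klt pair $(X,\Delta)$ with $\Delta\sim_{\mathbb Q}D$. Choose $m$ so that $|mD|$ is birational and contains $m\Delta$. Let $N$ be the fixed part of $|mD|$. Then $N\le mD$, so $N$ and $M=mD-N$ are restrictions of effective divisors $\mathcal N$ and $\mathcal M$ supported on $\mathcal D$. The divisor $M$ is movable and big.

By (1.4), all sections of sufficiently divisible multiples of $M$ extend. In particular $\mathcal D$ is big on the general fibre. Also $m\Delta-N\in|M|$, so after shrinking $C$ the divisor $\Delta$ is the restriction of an effective $\tilde\Delta\sim_{\mathbb Q}\mathcal D$. By inversion of adjunction [KM, 5.50], $(\mathcal X,\tilde\Delta)$ is klt near $X$. Hence it is klt on the general fibre. ∎

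## §2 Log symplectic pairs

**2.1 Definition.** A *log symplectic pair* consists of a log canonical pair $(X,D)$, with $X$ projective of dimension $2d$ and $D$ reduced, and a nondegenerate section $\sigma$ of $\Omega^2_X(\log D)$ on the simple normal crossing (snc) locus. The form $\sigma^d$ then trivializes $K_X+D$. The pair has *maximal boundary* if the boundary of a $\mathbb Q$-factorial dlt modification has a zero-dimensional stratum.

**2.2 Lemma.** *Let $(Y,D)$ be a projective $\mathbb Q$-factorial dlt pair with $D$ reduced, $K_Y+D\sim0$, and a zero-dimensional stratum $z$. Let $Z\to Y$ be a log resolution that is an isomorphism over the snc locus, and let $E$ be the reduced preimage of $D$. Then $H^2(Z,\mathcal O_Z)=0$, and $H^1(Z,\Omega^1_Z(\log E))$ is spanned by Chern classes of line bundles.*

*Proof.* We use the mixed Hodge structure on $H^2(Z\setminus E)$ [D]. The subspace $F^2\cap W_3$ consists of the logarithmic $2$-forms whose double residues vanish. Suppose $\beta$ is a nonzero such form. Near $z$ write
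$$\beta=\sum_{i<j}a_{ij}\,d\log z_i\wedge d\log z_j .$$
The numbers $a_{ij}(z)$ are double residues, so they vanish.

Let $Y'$ and $Z'$ be the blowups of $Y$ and $Z$ at $z$, with exceptional divisor $G$. Let $E'\subset Z'$ be the sum of the strict transform of $D$ and all divisors exceptional over $Y$. Then $K_{Z'}+E'$ is equivalent to an effective divisor that is exceptional over $Y'$. As a section of $\Omega^2_{Z'}(\log E')$, the form $\beta$ vanishes along $G$. So $\mathcal O(G)$ embeds in $\Omega^1_{Z'}(\log E')^{\otimes2}$.

For a projective snc pair with pseudoeffective log canonical class, every quotient of a tensor power of the logarithmic cotangent bundle has pseudoeffective determinant [CP, Theorem 1.3]. Hence $a(K_{Z'}+E')-G$ is pseudoeffective for some $a$. Its pushforward to $Y'$ is $-G$, a contradiction.

Thus $F^2\cap W_3=0$. This gives $h^{2,0}(Z)=0$. It also gives $\mathrm{Gr}^W_3=0$, because that piece has only the conjugate types $(2,1)$ and $(1,2)$. So $H^1(Z,\Omega^1_Z(\log E))=\mathrm{Gr}^1_F$ is the image of $H^{1,1}(Z)=\mathrm{NS}(Z)\otimes\mathbb C$. ∎

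**2.3 Lemma.** *Let $(\mathcal Z,\mathcal E)\to S$ be projective and log smooth, with $S$ smooth and affine. Let $L_1,\dots,L_r$ be line bundles on $\mathcal Z$ whose Chern classes span $H^1(Z_s,\Omega^1(\log E_s))$ for every $s$. Let $\sigma$ be a section of $\Omega^2_{\mathcal Z/S}(\log\mathcal E)$, and let $\mathcal V$ be an open set on which it is nondegenerate.*

*For a vector field $\partial$ on $S$, let $\kappa(\partial)\in H^1(\mathcal Z,T_{\mathcal Z/S}(-\log\mathcal E))$ be the obstruction to lifting $\partial$ to a logarithmic vector field. Then there are $a_i\in\mathcal O(S)$ with*
$$\kappa(\partial)|_{\mathcal V}=\sum_i a_i\,\sigma^{-1}\big(c_1(L_i)|_{\mathcal V}\big).$$

*Proof.* The logarithmic Hodge bundles of the family are locally free and commute with base change, by degeneration of the Hodge spectral sequence [D]. So the $c_1(L_i)$ generate the $\mathcal O(S)$-module $H^1(\mathcal Z,\Omega^1_{\mathcal Z/S}(\log\mathcal E))$. Write the contraction of $\sigma$ with $\kappa(\partial)$ as $\sum a_ic_1(L_i)$, restrict to $\mathcal V$, and apply $\sigma^{-1}$. ∎

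**2.4 Theorem.** *Let $\mathcal X\to S$ be a projective morphism of varieties whose geometric generic fibre underlies a log symplectic pair with maximal boundary. If the fibres over a Zariski dense set of closed points are of Fano type, then so is the geometric generic fibre.*

*Proof.* Let $(Y,D)$ be a $\mathbb Q$-factorial dlt modification of the geometric generic fibre, with a zero-dimensional stratum. Take $(Z,E)$ as in (2.2).

A logarithmic form on the snc locus of an lc pair extends to any log resolution, with at most logarithmic poles over the non-klt locus [GKKP, 1.5]. Applying this to the original pair and then to $(Y,D)$ shows that $\sigma\in H^0(Z,\Omega^2(\log E))$. It is nondegenerate on the snc locus $V$ of $(Y,D)$, since $\sigma^d$ trivializes $K_Y+D$. Because $Y$ is $\mathbb Q$-factorial, the spanning line bundles in (2.2) can be taken to be pullbacks from $Y$ together with exceptional divisors. The latter are trivial on $V$.

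Replace $S$ by a smooth affine variety étale over it, so that all these data spread out. We may assume the following:

- The hypotheses of (2.3) hold.
- The family $\mathcal Y\to S$ is flat with normal connected fibres, and $\mathcal V$ is big in each fibre.
- $K_{\mathcal Y/S}+\mathcal D\sim0$, and the components of $\mathcal D$ are $\mathbb Q$-Cartier and restrict to distinct prime divisors on each fibre.
- Each $(Y_s,D_s)$ is lc, and $Y_s\to X_s$ is birational and contracts no divisor outside $D_s$.

Some fibre $X_s$ is still of Fano type. Let $\Delta$ be a log Fano boundary on it, and let $\bar D$ be the image of $D_s$. For small $\epsilon>0$ the pair $(X_s,(1-\epsilon)\bar D+\epsilon\Delta)$ is klt and log Fano, and its crepant pullback to $Y_s$ has effective boundary. So $Y_s$ is of Fano type.

Take a smooth curve $C\to S$ through $s$ and a very general point. After shrinking $C$ around the point over $s$, the family $\mathcal Y_C\to C$ is a Hitchin family by (2.3). By (1.5) all but finitely many of its fibres are of Fano type. All but countably many points of $C$ are very general in $S$, so the result follows from (1.0.1) and (1.0.4). ∎

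**2.5 Theorem.** *Let $f:(\mathcal X,\mathcal D)\to S$ be a projective log smooth family with connected fibres over a smooth connected variety. Suppose there is a nondegenerate section $\sigma$ of $\Omega^2_{\mathcal X/S}(\log\mathcal D)$, and that the fibres have maximal boundary. If one fibre is of Fano type, then all fibres are.*

*In that case, for each $s\in S$ there are $m>0$ and a section $g$ of $\mathcal O(m\mathcal D)$ over a neighbourhood of $s$, regarded as a rational function, such that $\big(X_s,\,D_s+\frac1m\operatorname{div}(g|_{X_s})\big)$ is klt.*

*Proof.* The assertions about a given fibre can be checked on an étale neighbourhood of $s$. Indeed, the image of $f_*\mathcal O(m\mathcal D)$ in $H^0(X_s,mD_s)$ is unchanged by étale base change.

Since $H^2(X_s,\mathcal O)=0$ by (2.2), line bundles on $X_s$ extend over an étale neighbourhood. So near any given point we may assume that $S$ is affine with étale coordinates, that the components of $\mathcal D$ have connected fibres, and that (2.3) applies with $\mathcal V=\mathcal X$. Doing this near the Fano type fibre and arguing as at the end of (2.4), we see that the geometric generic fibre is of Fano type.

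Now let $s$ be arbitrary. By semicontinuity $D_s$ is big, so it is enough to find $g$.

For a suitable $l$ there is a member $l\Delta\in|l\mathcal D|$ with $(\mathcal X,\Delta)$ klt over the generic point of $S$. Every lc place of $(\mathcal X,\mathcal D)$ dominates $S$. Hence $(\mathcal X,(1-\epsilon)\mathcal D+\epsilon\Delta)$ is klt for small $\epsilon>0$, and $\mathcal X$ is of Fano type over $S$.

Let $N\le l\mathcal D$ be the fixed part of $|l\mathcal D|$, and put $M=l\mathcal D-N$. By [BCHM], a sequence of $M$-flips over $S$ leads to a $\mathbb Q$-factorial $\mathcal X'$ on which the transform $M'$ is semiample. These flips do not alter $\mathcal X\setminus\mathcal D$. The pair $(\mathcal X',\Delta')$ is crepant to $(\mathcal X,\Delta)$, and $N'/l\le\Delta'$. So $(\mathcal X',N'/l)$ has klt general fibres.

Every point of $\mathcal X'$ has a neighbourhood $\Omega$ on which the transforms of the $L_i$ are torsion. By (2.3), the coordinate vector fields of $S$ lift to logarithmic vector fields on a big open subset of $\Omega$. The lifts extend to $\Omega$ by normality, and they preserve each component of $\mathcal D'$. Their flows show that $(\mathcal X',\mathcal D')\to S$ is analytically a product near every point. Therefore $X'_s$ is normal and $(X'_s,N'_s/l)$ is klt. Being connected, $X'_s$ is irreducible, and it contains $X_s\setminus D_s$.

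Choose $k\geq2$ with $|kM'|$ free, and let $H'$ be a general member. By Bertini, $N'/l+H'/(kl)$ restricts to a klt boundary on $X'_s$. This divisor has the form $\mathcal D'+\frac1m\operatorname{div}g$, where $m=kl$ and $g\in H^0(\mathcal X,m\mathcal D)$. The two pairs
$$\big(X_s,\,D_s+\tfrac1m\operatorname{div}g\big)\quad\text{and}\quad\big(X'_s,\,D'_s+\tfrac1m\operatorname{div}g\big)$$
are defined by the same rational pluricanonical form $(\sigma^d)^{\otimes m}/g$. They therefore have the same discrepancies, so the first is klt. ∎

## §3 Upper cluster algebras

**3.0 Notation.** Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ integer matrix with columns $b_1,\dots,b_n$. Throughout this section we assume that no column is zero. This condition is preserved by mutation.

Consider the cluster pattern of $B$ with principal coefficients $y_1,\dots,y_n$ [FZ]. Its initial exchange relations are
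$$x_kx_k'=x^{[-b_k]_+}\,(1+y_kx^{b_k}).$$
Let $R$ be the intersection of the Laurent rings over $\mathbb C[y^{\pm1}]$ of all clusters. The extended exchange matrix has full rank, so the initial cluster and its $n$ neighbours already give this intersection [BFZ, 1.9].

A *choice of coefficients* is a homomorphism of $\mathbb C$-algebras
$$c:\mathbb C[y^{\pm1}]\to\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}].$$
For $r=0$ this is a point of $T=(\mathbb C^*)^n$. No exchange binomial specializes to zero, so every specialized cluster freely generates $\mathbb C(z,x)$ over $\mathbb C(z)$. The *upper cluster algebra* $R_c$ is the intersection of the Laurent rings of these clusters over $\mathbb C[z^{\pm1}]$. It contains the image of $R$, and so all cluster variables. By the separation formula [FZ, 3.7], the rings $R_c$ include all upper cluster algebras of geometric type with principal part $B$ and with frozen variables inverted.

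For $v\in\mathbb R^n$ and a nonzero Laurent polynomial $g=\sum g_m(z)x^m$, put
$$v(g)=\min\{\langle v,m\rangle:g_m\ne0\}.$$

**3.1 Definition.** The algebra $R_c$ is *positive* if for each $v\neq0$ there is a $g\in R_c$ with $v(g)<0$.

By compactness of the sphere, and by taking a general linear combination, a single $g$ then works for all $v$.

**3.2 Lemma.** *$R_c$ is finitely generated with rational singularities iff it is positive. In that case it is Gorenstein with canonical singularities.*

*Proof.* Up to sign, the form $\Theta=\bigwedge d\log x_i\wedge\bigwedge d\log z_j$ is the same in every cluster.

Suppose first that $R_c$ is finitely generated, and put $Q=\operatorname{Spec}R_c$. This variety is normal, and the cluster tori are open in it. Their union has the same ring of functions as the affine variety $Q$, so it is big. Thus $\Theta$ generates $\omega_Q$. In particular rational singularities of $Q$ are canonical and Gorenstein [KM, 5.24].

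The vectors $v$ that are nonnegative on $R_c$ form a rational polyhedral cone. A nonzero rational point of this cone gives a divisor with centre on $Q$ along which $\Theta$ has a pole. This is impossible if $Q$ is canonical.

Conversely, suppose that $R_c$ is positive. Since it contains the $z_j^{\pm1}$, it contains a $g$ whose Newton polytope in the variables $(x,z)$ has the origin in its interior. Replacing $g$ by $x_1\cdots x_n\,g^e$ with $e$ large, we may assume that $x_1\cdots x_n$ divides $g$ in $R_c$.

Let $(Y,D)$ be a smooth projective toric compactification of the initial torus. Its lc places are the monomial valuations, and $g$ has a pole along each of them. So $\Delta=D+\epsilon\operatorname{div}g$ is a klt boundary for small rational $\epsilon>0$.

Let $\mathcal F$ be the set of valuations given by prime divisors on cluster tori along which $x_1\cdots x_n$ vanishes. Each $F\in\mathcal F$ has log discrepancy $1$ for $(Y,D)$, and $g$ vanishes along $F$. So its log discrepancy for $(Y,\Delta)$ is less than $1$. Hence $\mathcal F$ is finite [KM, 2.36]. By [BCHM, 1.4.3] there is a $\mathbb Q$-factorial $Y'\to Y$ extracting exactly $\mathcal F$. Perturbing $\Delta$ to a log Fano boundary shows that $Y'$ is of Fano type.

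The ring $R_c$ consists of the Laurent polynomials that are regular along $\mathcal F$. So $R_c=\bigcup_m H^0(Y',mD')$, where $D'$ is the strict transform of $D$. It is finitely generated by (1.0.3). Finally, $(Q,\epsilon\operatorname{div}g)$ has the same discrepancies as $(Y,\Delta)$, so $Q$ is klt and has rational singularities. ∎

**3.3 Construction.** We use the description of cluster varieties as blowups of toric varieties, due to Gross, Hacking and Keel [GHK].

Let $M\subset\mathbb Z^n$ be the saturation of the span of the $b_k$, and let $n_k\in M^*$ be the $k$th coordinate function. Choose $d_i>0$ with $d_ib_{ij}=-d_jb_{ji}$. The formula $\omega(b_k,m)=d_kn_k(m)$ defines a nondegenerate skew form on $M_{\mathbb Q}$. Let $\sigma$ be the dual invariant $2$-form on the torus $\operatorname{Spec}\mathbb C[M]$. Its contraction with $n_k$ is a nonzero multiple of $d\log x^{b_k}$.

Write $n_k=\nu_k\rho_k$, with $\rho_k$ primitive and $\nu_k>0$. If $\rho_k=\rho_l$, then $b_k$ and $b_l$ are proportional, and so $b_{kl}=0$.

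Choose a smooth projective fan in $M^*_{\mathbb R}$ with these properties: each $\rho_k$ spans a ray, no cone contains two distinct such rays, and no $b_k$ changes sign on a cone. Then $x^{b_k}$ defines a toric morphism from the divisor $D_{\rho_k}$ to $\mathbb P^1$. Thus
$$G_k=\{1+y_kx^{b_k}=0\}\subset D_{\rho_k}\times T$$
is smooth over $T$, and is transverse in each fibre to the strata of $D_{\rho_k}$.

Start with the product of the toric variety and $T$. For each $k$ in turn, blow up $G_k$ a total of $\nu_k$ times, each time inside the strict transform of $D_{\rho_k}\times T$, which the blowups leave unchanged. Let $\mathcal D$ be the strict transform of the toric boundary. We obtain a projective log smooth family $(\mathcal X,\mathcal D)\to T$. Its fibres are crepant over the toric pair and have maximal boundary.

The form $\sigma$ remains a section of $\Omega^2_{\mathcal X/T}(\log\mathcal D)$. To see this, let $u=w=0$ be local equations of a centre, with $u=0$ the boundary component containing it. The residue of $\sigma$ along $u=0$ is a multiple of $dw$. So $\sigma=a\,d\log u\wedge dw+\sigma'$, where $\sigma'$ has no pole along $u=0$. Neither term acquires a pole along the exceptional divisor. Since the blowups are crepant, $\sigma$ stays nondegenerate, and (2.5) applies to the family.

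Finally we describe the regular functions on $U_c=X_c\setminus D_c$, for $c\in T$. Fix $\rho$ among the $\rho_k$, and put
$$P_\rho=\prod_{\rho_k=\rho}(1+c_kx^{b_k})^{\nu_k}.$$
Over a component $w=0$ of multiplicity $\mu$ in $\{P_\rho=0\}$, the exceptional divisors are the monomial valuations giving $(w,u)$ the weights $(1,i)$, for $1\le i\le\mu$. Therefore $g\in\mathbb C[M]$ is regular on $U_c$ iff
$$P_\rho^{\,j}\ \text{ divides the part of $g$ of $\rho$-degree $-j$, for all $\rho$ and all } j>0.\tag{3.3.1}$$
The mutations at the indices $k$ with $\rho_k=\rho$ commute. For this $\rho$, condition (3.3.1) says exactly that $g$ is Laurent in the cluster obtained by performing all of them. Over the generic point of $T$ the condition also implies that $g$ is Laurent in each neighbouring cluster. Hence
$$R_c\cap\mathbb C[M]\subset\mathcal O(U_c),\qquad \mathcal O(\mathcal X\setminus\mathcal D)\subset R.\tag{3.3.2}$$

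**3.4 Theorem.** *The following are equivalent.*

1. *For some choice of coefficients, $R_c$ is finitely generated with rational singularities.*
2. *Some fibre of $\mathcal X\to T$ is of Fano type.*
3. *For every choice of coefficients, $R_c$ is finitely generated and Gorenstein, with canonical singularities.*

*Proof.* Clearly (3) implies (1).

Assume (1). By (3.2) the algebra $R_c$ is positive. Giving the $z_j$ general values preserves positivity, so we may assume $c\in T$. Cluster variables are homogeneous for the grading by $\mathbb Z^n/M$ [FZ, 6.3]. So $R_c$ is graded, and its part of degree zero is $R_c^0=R_c\cap\mathbb C[M]$. Positivity says that the exponents occurring in homogeneous elements generate $\mathbb R^n$ as a convex cone.

Let $v\in M^*_{\mathbb R}$ be nonzero, and extend it to $\mathbb R^n$. Pick $m\in M$ with $\langle v,m\rangle<0$. A positive multiple of $m$ is a sum of exponents $m_j$ occurring in homogeneous elements $g_j$. Then $\prod g_j\in R_c^0$, and
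$$v\Big(\prod_j g_j\Big)\le\sum_j\langle v,m_j\rangle<0.$$
So some $g\in R_c^0$ has a pole along every lc place of $(X_c,D_c)$. By (3.3.2), $D_c+\epsilon\operatorname{div}g$ is an effective klt boundary for small $\epsilon>0$.

The degrees of the nonzero homogeneous elements form a monoid that generates $\mathbb Z^n/M$ as a group and generates its real span as a cone. This monoid is therefore all of $\mathbb Z^n/M$. For $m\in M$, choose a nonzero homogeneous $h$ of degree $-[m]_+$. Then
$$x^m=\frac{x^{[m]_+}h}{x^{[-m]_+}h}$$
is a ratio of elements of $R_c^0$. So $D_c$ is big, and (2) holds.

Assume (2), and let $c$ be any choice of coefficients. By (3.2) it suffices to show that $R_c$ is positive. Let $c_0\in T$ be the value of $c$ at $z=(1,\dots,1)$. Apply (2.5) at $c_0$ and clear denominators. By (3.3.2) we obtain $g\in R$, with exponents in $M$, whose restriction to $X_{c_0}$ has a pole along every lc place. The Newton polytope of that restriction contains the origin in its interior in $M_{\mathbb R}$. Hence the image of $g$ in $R_c$ satisfies $v(g)<0$ whenever $v|_M\neq0$.

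It remains to treat a nonzero $v$ that vanishes on $M$. For this it suffices to find nonzero elements of $R_c$ in every degree.

By (2.5), $\mathcal D$ is big over $T$. So we can write $1+y_kx^{b_k}=h_k/h_k'$, with $h_k,h_k'\in\mathcal O(\mathcal X\setminus\mathcal D)$. In the Laurent ring of the $k$th neighbouring cluster, $x_k$ divides $h_k$ and the other $x_i$ are units. Thus for any $m\in\mathbb Z^n$ and large $e$, the element
$$q=x^m(h_1\cdots h_n)^e$$
lies in $R$. It is homogeneous of degree $m$.

This element might specialize to zero at $c$. Substitute $y_k=c(y_k)+ta_k$ with $a\in\mathbb C^n$ general, so that $q$ stays nonzero, and let $q_0$ be its lowest nonzero coefficient in $t$. For the $t$-adic valuation, the variables of any cluster are units with algebraically independent residues over $\mathbb C(z)$. So $q_0$ can be computed from the Laurent expansion of $q$ in any cluster. It follows that $q_0$ is a nonzero element of $R_c$ of degree $m$. ∎

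**3.5 Corollary.** *Suppose $B$ has a reddening sequence, for instance a maximal green sequence. Then for every choice of coefficients the upper cluster algebra is finitely generated and Gorenstein, with canonical singularities.*

*Proof.* The last cluster of a reddening sequence has $g$-vectors $-e_1,\dots,-e_n$, in some order, and $F$-polynomials have constant term $1$ [GHKK]. So each $x_i^{-1}$ occurs as a monomial in an element of $R$. Since $R$ also contains the $x_i$, it is positive. Apply (3.2) and (3.4). ∎

**3.6 Remark.** Consider the oriented triangle with $a$ arrows on each side, and take $y=(1,1,1)$. The upper cluster algebra is generated by the $x_i$ and $(x_1^a+x_2^a+x_3^a)/(x_1x_2x_3)$ when $a\geq2$ [MM].

For $a=2$ this algebra is positive. So (3.4) applies to all coefficients, although there is no reddening sequence. For $a\ge3$ the vector $v=(1,1,1)$ shows that it is not positive, and with general coefficients the algebra is not finitely generated [Sp]. So the condition on singularities in (3.4.1) cannot be dropped.
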